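\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{The Near Optimality of Polylogarithmic Schedules\\ for Half-Duplex Multi-Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardone, Tuninetti and Knopp, settling a conjecture of Brahma, \"{O}zg\"{u}r and Fragouli, showed that the approximate capacity of a network with $N$ half-duplex relays is attained by a schedule in which at most $N+1$ of the $2^N$ listen-transmit states are {\it active}.
This paper shows that a polylogarithmic number of states already attains any fixed fraction $1-\epsilon$ of the approximate capacity: $O\big((\epsilon^{-4}\log(2/\epsilon)+\log\log N)\log^5N\big)$ active states suffice.
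The bound is uniform over topologies, channel gains and numbers of antennas, and covers Gaussian networks, linear deterministic networks, and all other additive networks with independent inputs and noises.
The fractional loss cannot be avoided, since a constant additive gap may require linearly many states.
The schedule is obtained by perturbing an optimal schedule and sampling from it.
The key step of the proof replaces the union bound over the $2^N$ cuts with a chaining argument for Lov\'{a}sz extensions, based on a directed version of Razborov's bound on submodular complexity measures.
\end{abstract}

\section{Introduction}
A Half-Duplex (HD) relay must alternate between listening and transmitting. A network with $N$ such relays therefore has $2^N$ states, and a schedule specifies the fraction of time spent in each. The states with a positive fraction are called {\it active}. Each of them has to be stored, signaled and coded for, so their number is a basic measure of the complexity of operating the network.

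This paper asks how small this number can be. The benchmark is the approximate capacity $\mathsf{C}'$, namely the cut-set bound evaluated with independent inputs and the best fixed schedule. For single-antenna Gaussian networks, $\mathsf{C}'$ is within $1.96(N+2)$ bits of the capacity~\cite{gap}, as shown by means of Noisy Network Coding (NNC)~\cite{nnc}.

In~\cite{Bagheri}, three states were shown to suffice for the Gaussian diamond network with two relays. In~\cite{BOF}, Brahma {\it et al.} conjectured that $N+1$ states suffice for every diamond network. In~\cite{CTK,CTKj}, Cardone, Tuninetti and Knopp established the bound $N+1$ for arbitrary topologies, provided that the noises are independent and independent inputs are approximately optimal. Later works identified the $N+1$ states for line networks~\cite{line} and for certain diamond networks with interconnected relays~\cite{Jain}. To the best of our knowledge, $N+1$ has remained the best bound for arbitrary topologies, even if only a fixed fraction $1-\epsilon$ of $\mathsf{C}'$ is required.

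Related works with fractional guarantees come from network simplification. In a diamond network, two relays retain half of the approximate capacity~\cite{BF}, and other subnetworks are studied in~\cite{simpl,best}. A second line of work sparsifies a sum of submodular functions on $N$ elements while preserving all its values to within a factor $1\pm\epsilon$. It gives a nearly linear number of terms for symmetric functions~\cite{JLLS} and $O(\epsilon^{-2}N^2\log N)$ terms in general~\cite{Bao}, and so does not improve on $N+1$.

The main result of this paper is that {\it for every topology, a number of states polynomial in $\log N$ and $1/\epsilon$ attains $(1-\epsilon)\mathsf{C}'$}. Moreover, one such schedule can serve polynomially many destinations or channel realizations at once. Compared with~\cite{CTK}, the result allows a fractional loss, and it assumes that a silent node has the same effect as a node whose signal is known, as is the case in Gaussian networks. We show by examples that a sublinear bound is false if either of these two provisions is dropped. Our constants are large, so the improvement is asymptotic in $N$.

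The key idea is to draw the active states at random. A direct union bound over the cuts would call for at least linearly many samples. We show instead that, if a small sample often had a weak cut, these cuts could be combined into a weak fractional cut for the original schedule. The tool for combining them adapts an argument of Razborov~\cite{Razborov} from circuit complexity.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} states and proves the main result and discusses its limits. Section~\ref{sec:concl} closes with an open question.

\section{System Model}
\label{sec:model}
The set of nodes is $V:=[0:N+1]$, where $0$ is the source, $N+1$ is the destination and $N\geq1$. We write $n:=N+2$. Complements are taken in $V$, and $\log$ is in base $2$. Let
\[
\Omega:=\{A\subseteq V:\ 0\in A,\ N+1\notin A\}.
\]
A {\it state} is described by the set $T\in\Omega$ of transmitting nodes. A {\it cut} is described by the set $A\in\Omega$ of nodes on the source side (in~\cite{CTK} cuts are indexed by the other side). The channel is memoryless, and node $i$ has input $X_i$ and output $Y_i$. For a given input distribution, the information that crosses the cut $A$ in the state $T$ is
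\[
f_T(A):=I(X_A;Y_{A^c}\mid X_{A^c},\ \text{state}=T).
\]
A {\it schedule} is a probability mass function $\lambda$ on the states. Its cut function, its rate and the approximate capacity are
\begin{align}
F_\lambda(A):=\sum_T\lambda_Tf_T(A),\qquad
\mathsf{R}(\lambda):=\min_{A\in\Omega}F_\lambda(A),\qquad
\mathsf{C}':=\max_\lambda\mathsf{R}(\lambda).
\end{align}
For a list $\bT=(T_1,\ldots,T_k)$ we write $F_{\bT}:=\frac1k\sum_if_{T_i}$.

For single-antenna Gaussian networks with independent Gaussian inputs, the capacity satisfies $\mathsf{C}\leq\mathsf{C}'+O(N)$, and NNC with a fixed schedule $\lambda$ achieves $\mathsf{R}(\lambda)-O(N)$. Both statements hold uniformly over the channel gains~\cite{gap,nnc}.

\section{Main Result}
\label{sec:main}
We study networks that can be described by one full-duplex reference channel with independent inputs and independent noises,
\begin{subequations}
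\label{eq:assume}
\begin{align}
\P_{X_V,Y_V}=\prod_{i\in V}\P_{X_i}\prod_{j\in V}\P_{Y_j|X_V},\qquad I(X_V;Y_V)<\infty,
\label{eq:indep}
\end{align}
in the sense that, for all states and cuts,
\begin{align}
f_T(A)=\rho(A\cap T,\,A^c\cap T^c),\qquad\text{where}\quad\rho(U,W):=I(X_U;Y_W\mid X_{U^c})
\label{eq:gate}
\end{align}
\end{subequations}
is computed under~\eqref{eq:indep}.

For example, suppose that a listening node $j$ observes $Y_j=\sum_{i\in T}H_{ji}(X_i)+Z_j$, where the sum is in an abelian group, the $H_{ji}$ are fixed maps, the noises are independent, and the inputs are independent with laws that do not depend on the state. Then~\eqref{eq:gate} holds with the reference channel that sums over all $i\neq j$, because known signals can be subtracted. This covers linear deterministic networks~\cite{ADT} and Gaussian networks with any number of antennas, for which $\rho(U,W)=\log\det(\mathbf{I}+\mathbf{H}_{W,U}\mathbf{H}_{W,U}^\dagger)$.

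\begin{thm}
\label{thm:main}
There is an absolute constant $c_0$ such that the following holds for all $\epsilon\in(0,1)$. Every network that satisfies~\eqref{eq:assume} has a schedule $\lambda'$ with $\mathsf{R}(\lambda')\geq(1-\epsilon)\mathsf{C}'$ and with at most
\[
c_0\left(\epsilon^{-4}\log\frac2\epsilon+\log\log n\right)\log^5n
\]
active states.

More generally, let $\mathsf{R}_1,\ldots,\mathsf{R}_M$ be the rate functions of $M$ such networks on the node set $V$, and let $\lambda$ be any schedule. Then there is a schedule $\lambda'$ with $\mathsf{R}_i(\lambda')\geq(1-\epsilon)\mathsf{R}_i(\lambda)$ for all $i\in[1:M]$ and with at most
\begin{align}
c_0\left(\epsilon^{-4}\log\frac2\epsilon+\log\log n\right)\log^2n\,\log^3(Mn)
\label{eq:count}
\end{align}
active states.
\end{thm}

In particular, in every single-antenna Gaussian network the rate $(1-\epsilon)\mathsf{C}-O(N)$ is achievable with a number of states polynomial in $\log N$ and $1/\epsilon$.

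Section~\ref{subsec:prelim} collects the standard facts that we need, and Section~\ref{subsec:proof} contains the proof. Section~\ref{subsec:complexity} considers the cost of computing $\lambda'$, and Section~\ref{subsec:examples} gives lower bounds.

\subsection{Submodular Functions, Lov\'{a}sz Extension and Mutual Information}
\label{subsec:prelim}

\begin{defin}[Admissible function and Lov\'{a}sz extension]
A function $h:2^V\to[0,\infty)$ is {\it admissible} if $h(\emptyset)=h(V)=0$ and $h$ is submodular, i.e., $h(A\cup B)+h(A\cap B)\leq h(A)+h(B)$ for all $A,B\subseteq V$. Its Lov\'{a}sz extension is
\[
\widehat h(u):=\int_{-\infty}^{\infty}h(\{v:u(v)>t\})\,dt,\qquad u\in\mathbb{R}^V.
\]
\end{defin}

Non-negative combinations of admissible functions are admissible, and $\widehat h$ is linear and monotone in $h$. We denote the pointwise maximum and minimum by $\vee$ and $\wedge$.

\begin{prop}[Properties of the Lov\'{a}sz extension]
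\label{prop:lovasz}
Let $h$ be admissible and $u,u'\in\mathbb{R}^V$.
\begin{enumerate}
\item[(a)] $\widehat h(\one_A)=h(A)$, $\widehat h(au+b)=a\widehat h(u)$ for scalars $a\geq0$ and $b$, and $\widehat h(u+u')\leq\widehat h(u)+\widehat h(u')$. In particular, $\widehat h$ is convex.
\item[(b)] $\widehat h(u\vee u')+\widehat h(u\wedge u')\leq\widehat h(u)+\widehat h(u')$.
\item[(c)] If $h\geq c\geq0$ on $\Omega$, then $\widehat h(u)\geq c\,(u(0)-u(N+1))$.
\end{enumerate}
\end{prop}
Part (a) is classical~\cite{Bach}. Parts (b) and (c) follow by applying the hypotheses to each level set.

From now on we use~\eqref{eq:gate} to define $f_T(A)$ for all $T,A\subseteq V$. We also introduce the full-duplex cut function
\[
r(A):=\rho(A,A^c),
\]
the notation $U_{<v}:=\{i\in U:i<v\}$, and the increments
\begin{align*}
\partial^X_v(U,W)&:=\rho(U\cup\{v\},W)-\rho(U,W),\qquad v\notin U,\\
\partial^Y_v(U,W)&:=\rho(U,W\cup\{v\})-\rho(U,W),\qquad v\notin W.
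\end{align*}
The next facts are also standard. The submodularity in (b) is due to Parvaresh and Etkin~\cite{PE}, and (d) is the random-subset bound for submodular functions, as in~\cite{FMV}.

\begin{prop}[Properties of $\rho$]
\label{prop:rho}
Under~\eqref{eq:assume} the following hold.
\begin{enumerate}
\item[(a)] The increments are non-negative. The increment $\partial^X_v$ is non-increasing in $U$ and non-decreasing in $W$. The increment $\partial^Y_v$ is non-decreasing in $U$ and non-increasing in $W$.
\item[(b)] The functions $f_T$ and $r$ are admissible, and $f_T(A)=f_A(T)\leq f_A(A)=r(A)$.
\item[(c)] For $U'\subseteq U$ we have $\rho(U,W)-\rho(U',W)\leq\sum_{v\in U\setminus U'}\partial^X_v(U_{<v},W)$, with equality if $U'=\emptyset$. The same holds in the second argument with $\partial^Y_v$.
\item[(d)] If $U'\subseteq U$ and $W'\subseteq W$ are independent random subsets that retain each element with probability at least $p$, then $\E\,\rho(U',W')\geq p^2\rho(U,W)$.
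\end{enumerate}
\end{prop}
\begin{proof}
The chain rule and~\eqref{eq:indep} give
\[
\partial^X_v(U,W)=I(X_v;Y_W,X_{(U\cup\{v\})^c}),\qquad
\partial^Y_v(U,W)=I(X_V;Y_v)-I(X_{U^c},Y_W;Y_v),
\]
which proves (a). By (a), $\rho$ is monotone, and $(U,U')\mapsto\rho(U,V\setminus U')$ has diminishing returns, hence is submodular, on two disjoint copies of $V$. The maps $A\mapsto(A\cap T,A\cup T)$ and $A\mapsto(A,A)$ preserve unions and intersections, and (b) follows. For (c), telescope both terms and use $\partial^X_v(U'_{<v},W)\geq\partial^X_v(U_{<v},W)$. Taking expectations in (c), one argument at a time, gives (d).
\end{proof}

Replacing $T\subseteq V$ by the state $(T\cup\{0\})\setminus\{N+1\}$ does not decrease $f_T(A)$ for any $A\in\Omega$. We may therefore let schedules use arbitrary subsets of $V$, and make this replacement at the end.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}
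The proof has four steps:
\begin{enumerate}
\item We bound the Lov\'{a}sz extension of any function that is determined by membership in a few given sets.
\item We show that a randomly perturbed schedule is insensitive to changes of a cut that move each node only rarely.
\item With these two tools, we show that a small sample from a perturbed schedule preserves the minimum cut, up to a small multiple of the full-duplex cut function $r$.
\item We compensate for this multiple of $r$ with a few more HD states.
\end{enumerate}

\paragraph*{STEP 1}
The {\it cells} of $B_1,\ldots,B_s\subseteq V$ are the classes of nodes that belong to exactly the same sets $B_t$. Razborov~\cite{Razborov} used a random labeling of the cells to bound a submodular function on every union of cells in terms of its values on the sets $B_t$ and on their complements. We will have no control on the complements, because the information that can flow backwards across a cut may be huge. The following adaptation of his argument avoids them, at the price of a shift $\psi$.

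\begin{lem}
\label{lem:cells}
Let $h$ be admissible, let $B_1,\ldots,B_s\subseteq V$ and let $\psi:=\sum_{t=1}^s\one_{B_t}$. If $\phi:V\to[0,1]$ is constant on each cell, then
\[
\widehat h(\psi+\phi)\leq4\sum_{t=1}^sh(B_t).
\]
\end{lem}
\begin{proof}
Let $\psi_t:=\sum_{i\leq t}\one_{B_i}$. Let $\chi_t:V\to\{0,1\}$ assign independent fair bits to the cells of $B_1,\ldots,B_t$, and put $a_t:=\E\,\widehat h(\psi_t+\chi_t)$. Since $\chi_0$ is constant, $a_0=0$. For $t\geq1$, take independent copies $\chi,\chi'$ of $\chi_{t-1}$ and set
\[
u:=\psi_{t-1}+\chi+2\cdot\one_{B_t}-1,\qquad u':=\psi_{t-1}+\chi'.
\]
We have $u\geq u'$ on $B_t$ and $u\leq u'$ on $B_t^c$. Hence
\[
u\vee u'=\psi_t+(\chi\one_{B_t}+\chi'\one_{B_t^c}),\qquad
u\wedge u'=\psi_t-1+(\chi'\one_{B_t}+\chi\one_{B_t^c}).
\]
Each term in parentheses is distributed as $\chi_t$. Proposition~\ref{prop:lovasz}(a,b) gives $2a_t\leq2a_{t-1}+2h(B_t)$, so that $a_s\leq\sum_th(B_t)$.

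Now let $Z$ be a union of cells. Let $\chi^*$ equal $\chi_s$ on $Z$ and $1-\chi_s$ elsewhere. Then
\[
\one_Z=(\chi_s\wedge\chi^*)\vee\big((1-\chi_s)\wedge(1-\chi^*)\big),
\]
and each of the four labelings on the right is distributed as $\chi_s$. Adding $\psi$ commutes with $\vee$ and $\wedge$. Thus Proposition~\ref{prop:lovasz}(b) and $\widehat h\geq0$ yield $\widehat h(\psi+\one_Z)\leq4a_s$. Finally, $\phi$ is a convex combination of such indicators $\one_Z$, and $\widehat h$ is convex.
\end{proof}

We record two ways of dominating $r$ by an HD schedule. Let $F_{\rm unif}$ be the cut function of the uniform distribution on all subsets of $V$. Let $b:=\lceil\log n\rceil$, and consider the $2b$ sets obtained by fixing one of the $b$ binary digits of the node index to $0$ or to $1$. Let $F_{\rm dig}$ be the cut function of the uniform distribution on these $2b$ sets. Then
\begin{align}
r\leq4F_{\rm unif},\qquad r\leq8b\,F_{\rm dig}.
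\label{eq:dominate}
\end{align}
The first inequality is Proposition~\ref{prop:rho}(d) with $p=1/2$. For the second, apply Lemma~\ref{lem:cells} to these $2b$ sets with $h=f_A$ and $\phi=\one_A$. The cells are singletons and $\psi$ is constant, so $r(A)=f_A(A)\leq4\sum_tf_A(B_t)=4\sum_tf_{B_t}(A)$.

\paragraph*{STEP 2}
For $\eta\in(0,1/2]$, the {\it $\eta$-perturbation} $\nu$ of a schedule $\lambda$ is defined as follows. Draw a state from $\lambda$. Then, independently for each node, force it to transmit with probability $\eta$, force it to listen with probability $\eta$, and otherwise leave it unchanged. Each node keeps its mode with probability $1-\eta$, so Proposition~\ref{prop:rho}(d) gives
\begin{align}
F_\nu\geq(1-\eta)^2F_\lambda.
\label{eq:noise}
\end{align}
The uniform distribution is the $\frac12$-perturbation of any schedule.

\begin{lem}
\label{lem:robust}
Let $T\sim\nu$, where $\nu$ is an $\eta$-perturbation, and let $m\geq1$ be an integer. Let $z\in\mathbb{R}^V$ be fixed, and let $z_T\in\mathbb{R}^V$ depend on $T$ in such a way that $\P[z_T(v)\neq z(v)]\leq\eu^{-m}$ for every $v$. Then
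\[
\E\,\widehat f_T(z_T)\geq\widehat F_\nu(z)-\sigma\,\widehat r(z),\qquad\sigma:=\frac{2m\,\eu^{1-m}}{\eta}.
\]
\end{lem}
\begin{proof}
Fix a level $t$ and let $A:=\{z>t\}$ and $A':=\{z_T>t\}$. It suffices to prove $\E[f_T(A)-f_T(A')]\leq\sigma r(A)$ and to integrate over $t$.

The sets $A$ and $A'$ agree outside $D:=\{v:z_T(v)\neq z(v)\}$. For $Q\subseteq V$ define
\[
\alpha_v(Q):=\partial^X_v\big((A\cap Q)_{<v},A^c\big)\ \ \text{for }v\in A,\qquad
\alpha'_v(Q):=\partial^Y_v\big(A,(A^c\cap Q)_{<v}\big)\ \ \text{for }v\in A^c.
\]
Both are non-negative and non-increasing in $Q$. With $U:=A\cap T$ and $W:=A^c\cap T^c$, Proposition~\ref{prop:rho}(a,c) gives
\begin{align}
f_T(A)-f_T(A')&\leq\rho(U,W)-\rho(U\setminus D,W\setminus D)\nonumber\\
&\leq\sum_{v\in U\cap D}\partial^X_v(U_{<v},W)+\sum_{v\in W\cap D}\partial^Y_v(U\setminus D,W_{<v})\nonumber\\
&\leq\sum_{v\in A\cap D}\alpha_v(T)+\sum_{v\in A^c\cap D}\alpha'_v(T^c).
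\label{eq:twosums}
\end{align}
Let $Q_1,\ldots,Q_m$ be independent sets, each containing every node independently with probability $\eta/m$. Their union contains the nodes independently with probability at most $\eta$. It can therefore be coupled to lie inside the set of nodes forced to transmit, and hence inside $T$. Under this coupling $\alpha_v(T)^m\leq\prod_{i}\alpha_v(Q_i)$, so
\[
\big(\E[\alpha_v(T)^m]\big)^{1/m}\leq\E\,\alpha_v(Q_1).
\]
By H\"older's inequality, $\E[\alpha_v(T)\one_D(v)]\leq\eu^{1-m}\,\E\,\alpha_v(Q_1)$.

We now argue as in the sampling lemma of~\cite{KKT}. The variable $\alpha_v(Q_1)$ is independent of the event $v\in Q_1$, so
\[
\frac\eta m\sum_{v\in A}\E\,\alpha_v(Q_1)=\E\sum_{v\in A\cap Q_1}\alpha_v(Q_1)=\E\,\rho(A\cap Q_1,A^c)\leq r(A).
\]
The first sum in~\eqref{eq:twosums} thus has expectation at most $\sigma r(A)/2$. The same argument, with the nodes forced to listen, bounds the second sum.
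\end{proof}

\paragraph*{STEP 3}
The next lemma is the core of the proof. The function $g$ will account for states that have already been selected.

\begin{lem}
\label{lem:sample}
For $\eta,\beta\in(0,1/2]$ and $\delta\in(0,1)$ there is an integer
\[
k=O\left(\frac{1}{\eta\delta^3}\,\log\frac1{\eta\delta}\;\log^2n\;\log^3\frac n\beta\right),
\]
depending only on $n,\eta,\delta,\beta$, with the following property. Let $\nu$ be an $\eta$-perturbation, let $g$ be admissible, and suppose that $g+F_\nu\geq c\geq0$ on $\Omega$. If $\bT=(T_1,\ldots,T_k)$ is drawn i.i.d.\ from $\nu$, then with probability at least $1-\beta$
\begin{align}
g(A)+F_{\bT}(A)+\delta\,r(A)\geq c\qquad\text{for all }A\in\Omega.
\label{eq:goal}
\end{align}
\end{lem}
\begin{proof}
Set $\theta:=\beta/n^2$ and $\ell:=\ln(4n^2)$. Let $J$ be the least integer with $2^J>n\ell/\theta$. Let $m$ be the least positive integer for which $\sigma\leq\delta/2$ in Lemma~\ref{lem:robust}. Finally, set
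\[
\gamma:=\frac{\delta}{240\,\ell J},\qquad k:=\left\lceil2\eu^m\gamma^{-2}\ln(1/\theta)\right\rceil,\qquad\kappa:=\frac{\ln(1/\theta)}{k}.
\]
Since $J=O(\log(n/\beta))$ and $\eu^m=O\big(\frac1{\eta\delta}\log\frac1{\eta\delta}\big)$, the integer $k$ has the stated order. Assume, for a contradiction, that~\eqref{eq:goal} fails with probability larger than $\beta$.

{\it (i) A random violated cut.}
Let $A=A(\bT)$ be a cut that violates~\eqref{eq:goal} if one exists, and $A=\emptyset$ otherwise. For each ordered pair of nodes consider the event $\mathcal{E}_{vv'}:=\{v\in A,\ v'\notin A\}$. As long as one of these events has probability in $(0,\theta)$, redefine $A$ to be $\emptyset$ on that event. The events only shrink, so each pair is treated at most once, and the total probability affected is less than $n^2\theta=\beta$. At the end:
\begin{itemize}
\item $A$ is a function of $\bT$ and is either empty or a violated cut;
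\item $q:=\P[A\neq\emptyset]>0$;
\item each $\P[\mathcal{E}_{vv'}]$ is either zero or at least $\theta$.
\end{itemize}
With $\Lambda:=\E\,r(A)$, the first two properties give
\begin{align}
\E\,g(A)+\E\,F_{\bT}(A)+\delta\Lambda<cq.
\label{eq:violated}
\end{align}

{\it (ii) One sample says little about the cut.}
As in information-theoretic generalization bounds~\cite{BZV}, we look at a single sample. Let $T:=T_\iota$, where $\iota$ is uniform on $[1:k]$ and independent of $\bT$. Then $T\sim\nu$. Define
\[
w:=\E\,\one_A,\qquad y_T:=\E[\one_A\mid T]-w,\qquad d(v,v'):=\P[\mathcal{E}_{vv'}]+\P[\mathcal{E}_{v'v}].
\]
Note that $w(0)=q$ and $w(N+1)=0$. By Jensen's inequality,
\begin{align}
\widehat g(w)\leq\E\,g(A),\qquad\widehat r(w)\leq\Lambda,\qquad\E\,\widehat f_T(w+y_T)\leq\E\,f_T(A)=\E\,F_{\bT}(A).
\label{eq:jensen}
\end{align}
Let $\mathcal{E}$ be one of the events $\mathcal{E}_{vv'}$ with positive probability. Relative entropy (here in nats) is convex, and is superadditive with respect to a product measure. Therefore
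\[
D(\P_{T|\mathcal{E}}\,\|\,\nu)\leq\frac1k\sum_{i=1}^kD(\P_{T_i|\mathcal{E}}\,\|\,\nu)\leq\frac1kD(\P_{\bT|\mathcal{E}}\,\|\,\nu^{k})=\frac1k\ln\frac1{\P[\mathcal{E}]}\leq\kappa.
\]
Let $L:=\P[\mathcal{E}\mid T]/\P[\mathcal{E}]$ be the likelihood ratio and let $x:=|\sqrt L-1|$. The squared Hellinger distance $\E\,x^2$ is at most the relative entropy, so $\E\,x^2\leq\kappa$. Moreover,
\[
|L-1|\leq2x+x^2\leq\gamma+2x^2/\gamma.
\]
We apply this to both terms of
\[
y_T(v)-y_T(v')=\big(\P[\mathcal{E}_{vv'}\mid T]-\P[\mathcal{E}_{vv'}]\big)-\big(\P[\mathcal{E}_{v'v}\mid T]-\P[\mathcal{E}_{v'v}]\big)
\]
and obtain functions $\xi_{vv'}(T)\geq0$ such that
\begin{align}
|y_T(v)-y_T(v')|\leq\gamma\,d(v,v')+\xi_{vv'}(T),\qquad\E\,\xi_{vv'}(T)\leq\frac{2\kappa}{\gamma}\,d(v,v').
\label{eq:lipschitz}
\end{align}
In particular, $y_T(v)=y_T(v')$ almost surely if $d(v,v')=0$.

{\it (iii) A hierarchy of partitions.}
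Let $B_1,\ldots,B_{2^J}$ be independent copies of $A$. Let $P_t(v)$ be the cell of $B_1,\ldots,B_t$ that contains $v$, with $P_0(v)=V$, and let
\[
d_t(v):=\frac1{|P_t(v)|}\sum_{v'\in P_t(v)}d(v,v').
\]
We use a halving argument in the spirit of~\cite{Littlestone}. The set $B_{t+1}$ separates $v$ from $v'$ with probability $d(v,v')$, so
\[
\E\big[\,|P_{t+1}(v)|\ \big|\ B_1,\ldots,B_t\big]=|P_t(v)|\,(1-d_t(v))\leq|P_t(v)|\,\eu^{-d_t(v)}.
\]
Thus $|P_t(v)|\exp\big(\sum_{i<t}d_i(v)\big)$ is a supermartingale with initial value $n$. Since $|P_t(v)|\geq1$, Markov's inequality and a union bound show that
\begin{align}
\sum_{t=0}^{2^J-1}d_t(v)\leq\ell\qquad\text{for all }v\in V
\label{eq:halving}
\end{align}
with probability at least $1-n^2\eu^{-\ell}=3/4$. Next, define
\[
\tau_j:=12\gamma\ell\,2^{-j},\qquad\psi_j:=\sum_{t=1}^{2^j}\one_{B_t},\qquad\psi:=\sum_{j=1}^J\tau_j\psi_j,\qquad\Gamma:=\sum_{j=1}^J\tau_j\sum_{t=1}^{2^j}r(B_t).
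\]
We have $\E\,\Gamma=12\gamma\ell J\Lambda=\delta\Lambda/20$. Hence, with probability at least $1/2$,
\begin{align}
\Gamma\leq\delta\Lambda/10.
\label{eq:Gamma}
\end{align}
Fix a realization of $B_1,\ldots,B_{2^J}$ that has positive probability and satisfies both~\eqref{eq:halving} and~\eqref{eq:Gamma}. From here on these sets are deterministic.

Each $B_t$ is either empty or a violated cut for some sample, so $g(B_t)\leq c\,\one_{B_t}(0)$. By Proposition~\ref{prop:lovasz}(a),
\begin{align}
\widehat g(\psi)\leq c\,\psi(0),\qquad\widehat r(\psi)\leq\Gamma,\qquad\psi(N+1)=0.
\label{eq:psi}
\end{align}
Also, $d(v,v')=0$ for all $v'\in P_{2^J}(v)$. Otherwise $d(v,v')\geq\theta$, every term in~\eqref{eq:halving} would be at least $\theta/n$, and the sum would exceed $\ell$. Hence $y_T$ is constant on the cells of $B_1,\ldots,B_{2^J}$.

{\it (iv) Chaining.}
Let
\[
\Delta_T(v):=\sum_{t=0}^{2^J-1}\frac1{|P_t(v)|}\sum_{v'\in P_t(v)}|y_T(v)-y_T(v')|.
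\]
By~\eqref{eq:lipschitz} and~\eqref{eq:halving}, $\Delta_T(v)$ is at most $\gamma\ell$ plus a non-negative variable with mean at most $2\kappa\ell/\gamma$. Markov's inequality gives
\begin{align}
\P[\Delta_T(v)>2\gamma\ell]\leq2\kappa/\gamma^2\leq\eu^{-m}\qquad\text{for all }v\in V.
\label{eq:rare}
\end{align}
Define $y_T^{(J)}:=y_T$ and, for $0\leq j<J$,
\[
y_T^{(j)}(v):=2^{-j}\sum_{t=0}^{2^j-1}\frac1{|P_t(v)|}\sum_{v'\in P_t(v)}y_T(v').
\]
The function $y_T^{(0)}$ is constant on $V$. For every $j\in[0:J]$, the function $y_T^{(j)}$ is constant on the cells of $B_1,\ldots,B_{2^j}$, and $|y_T(v)-y_T^{(j)}(v)|\leq2^{-j}\Delta_T(v)$.

For $j\in[1:J]$, let $\phi_{j,T}$ be the function $y_T^{(j)}-y_T^{(j-1)}$ with its values clipped to $[-\tau_j/2,\tau_j/2]$. It is still constant on the cells of $B_1,\ldots,B_{2^j}$. Lemma~\ref{lem:cells}, with $h=r$ and $\phi=\frac12-\phi_{j,T}/\tau_j$, gives
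\begin{align}
\widehat r(\tau_j\psi_j-\phi_{j,T})\leq4\tau_j\sum_{t=1}^{2^j}r(B_t).
\label{eq:scale}
\end{align}
Consider now the two fractional cuts
\[
z:=w+\psi,\qquad z_T:=w+y_T-y_T^{(0)}+\sum_{j=1}^J(\tau_j\psi_j-\phi_{j,T}).
\]
The first does not depend on $T$. For the second, Proposition~\ref{prop:lovasz}(a), the bound $f_T\leq r$, \eqref{eq:jensen} and~\eqref{eq:scale} give
\begin{align}
\E\,\widehat f_T(z_T)\leq\E\,F_{\bT}(A)+4\Gamma.
\label{eq:zT}
\end{align}
If $\Delta_T(v)\leq2\gamma\ell$, then $|y_T^{(j)}(v)-y_T^{(j-1)}(v)|\leq3\cdot2^{-j}\Delta_T(v)\leq\tau_j/2$ for all $j$. In this case nothing is clipped at $v$, the sum of the $\phi_{j,T}(v)$ telescopes, and $z_T(v)=z(v)$. By~\eqref{eq:rare}, Lemma~\ref{lem:robust} therefore applies to $z$ and $z_T$.

{\it (v) The contradiction.}
We have $z(0)=q+\psi(0)$ and $z(N+1)=0$. Using in turn Proposition~\ref{prop:lovasz}(c), Lemma~\ref{lem:robust}, and the bounds~\eqref{eq:jensen}, \eqref{eq:psi} and~\eqref{eq:zT}, we get
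\begin{align*}
cq+c\,\psi(0)&\leq\widehat g(z)+\widehat F_\nu(z)\\
&\leq\widehat g(z)+\E\,\widehat f_T(z_T)+\sigma\,\widehat r(z)\\
&\leq\E\,g(A)+c\,\psi(0)+\E\,F_{\bT}(A)+4\Gamma+\sigma(\Lambda+\Gamma).
\end{align*}
By~\eqref{eq:Gamma} and $\sigma\leq\delta/2$, we have $4\Gamma+\sigma(\Lambda+\Gamma)\leq5\Gamma+\delta\Lambda/2\leq\delta\Lambda$. This contradicts~\eqref{eq:violated}.
\end{proof}

\paragraph*{STEP 4}
We prove the second statement of Theorem~\ref{thm:main}. The first is the case $M=1$ with an optimal $\lambda$.

We always apply Lemma~\ref{lem:sample} with $\beta=1/(2M)$, so that one sample works for all $M$ networks with probability at least $1/2$. The states and weights chosen below are thus common to all the networks, and we omit the network index from $c$, $r$, $F$ and $g_i$. Put
\[
\eta:=\epsilon/4,\qquad\delta_i:=2^{-i}\epsilon/32,\qquad c:=(1-\eta)^2\,\mathsf{R}(\lambda).
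\]
We construct non-negative combinations $g_0,g_1,\ldots$ of the functions $f_T$ such that
\begin{align}
g_i+\delta_i\,r\geq c\quad\text{on }\Omega.
\label{eq:invariant}
\end{align}
To start, let $\nu$ be the $\eta$-perturbation of $\lambda$. By~\eqref{eq:noise}, Lemma~\ref{lem:sample} applies with $g=0$ and $\delta=\delta_0$. It gives $g_0:=F_{\bT_0}$ for a list $\bT_0$ of $O(\epsilon^{-4}\log(2/\epsilon)\log^2n\log^3(Mn))$ states.

Suppose that~\eqref{eq:invariant} holds for $i$. By~\eqref{eq:dominate}, $g_i+4\delta_iF_{\rm unif}\geq c$ on $\Omega$. Divide by $4\delta_i$ and apply Lemma~\ref{lem:sample} to the uniform distribution, with perturbation parameter $1/2$ and $\delta=1/8$. This gives a list $\bT_{i+1}$ of $O(\log^2n\log^3(Mn))$ states such that
\[
g_i+4\delta_iF_{\bT_{i+1}}+\tfrac12\delta_i\,r\geq c\quad\text{on }\Omega.
\]
Hence~\eqref{eq:invariant} holds for $i+1$ with $g_{i+1}:=g_i+4\delta_iF_{\bT_{i+1}}$.

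We stop at $i^*:=\lceil\log b\rceil=O(\log\log n)$. Then $\delta_{i^*}\leq\delta_0/b$, and the second inequality in~\eqref{eq:dominate} gives
\[
g_{i^*}+8\delta_0F_{\rm dig}\geq c\quad\text{on }\Omega.
\]
The left-hand side is a non-negative combination of the functions $f_T$, with total weight at most $1+4\sum_{i\geq0}\delta_i+8\delta_0=1+\epsilon/2$. Normalizing the weights yields a schedule $\lambda'$ with
\[
\mathsf{R}(\lambda')\geq\frac{(1-\epsilon/4)^2}{1+\epsilon/2}\,\mathsf{R}(\lambda)\geq(1-\epsilon)\,\mathsf{R}(\lambda)
\]
in each of the $M$ networks. Its active states come from $\bT_0,\ldots,\bT_{i^*}$ and from the $2b$ digit sets, so their number is bounded as in~\eqref{eq:count}. Theorem~\ref{thm:main} follows. \hfill$\square$

\subsection{On the complexity of finding the sparse schedule}
\label{subsec:complexity}
The proof is constructive once we can sample from $\lambda$ and evaluate $\rho$. The partitions of STEP~3 appear only in the analysis. Each round of STEP~4 draws a list of states, and succeeds with probability at least $1/2$. Success is checked by minimizing the submodular function $g_i+\delta_ir$ over $\Omega$ in each network, which takes strongly polynomial time~\cite{Schrijver}. Repeating the failed rounds produces $\lambda'$ in expected time polynomial in $N$, $M$ and $1/\epsilon$.

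We do not address the computation of an optimal $\lambda$, for which see~\cite{CTKj,Jain}. No optimization is needed if $\lambda$ is taken to be uniform. By~\eqref{eq:dominate}, the resulting polylogarithmic schedule has rate at least $\frac{1-\epsilon}4\min_{A\in\Omega}r(A)\geq\frac{1-\epsilon}4\mathsf{C}'$.

\subsection{Examples}
\label{subsec:examples}
Three examples show which features of Theorem~\ref{thm:main} are necessary.

\paragraph*{Example 1 (the fractional loss)}
Consider a Gaussian line network with $N=2m-1$ relays, in which link $i\in[1:2m]$ goes from node $i-1$ to node $i$. A link is {\it on} if its tail transmits and its head listens. Two consecutive links are never on together, and any set of pairwise non-consecutive links can be turned on. Here $f_T(A)$ is the total capacity of the links that are on and leave $A$. Hence, as in~\cite{line}, $\mathsf{R}(\lambda)$ is the minimum over the links of the capacity times the probability of being on.

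Let $K>0$ and $a_j:=1-j/(m+1)$. For $j\in[1:m]$, give links $2j-1$ and $2j$ the capacities $K/a_j$ and $K/(1-a_j)$, respectively. Say that a state has {\it type} $i\in[0:m]$ if the links that are on are $\{2j-1:j\leq i\}\cup\{2j:j>i\}$. Equal time sharing among the $m+1$ types has rate $K$, so $\mathsf{C}'\geq K$.

Suppose that $\mathsf{R}(\lambda)\geq(1-\epsilon)K$. For each $j$, links $2j-1$ and $2j$ are both off with probability at most $\epsilon$. Outside an event of probability at most $m\epsilon$, one link of each pair is therefore on. In such a state, if link $2j$ is on and $j<m$, then link $2j+1$ is off and link $2j+2$ is on. The state thus has a type, and its type is $i$ whenever links $2i-1$ and $2i+2$ are both on. (For this purpose the nonexistent links $-1$ and $2m+2$ count as always on.) Type $i$ consequently has probability at least
\[
(1-\epsilon)(a_i+1-a_{i+1})-1-m\epsilon\ \geq\ \frac1{m+1}-(m+2)\epsilon.
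\]
If $\epsilon<1/((m+1)(m+2))$, all $m+1=(N+3)/2$ types must be active.

Letting $K\to\infty$ shows that any additive gap that depends only on $N$ requires linearly many states. Adding isolated relays shows that a fraction $1-\epsilon$ may require $\Omega(\min\{N,\epsilon^{-1/2}\})$ states. A polynomial dependence on $1/\epsilon$ is therefore unavoidable.

\paragraph*{Example 2 (the assumption in~\eqref{eq:gate})}
The model of~\cite{CTK} lets the channel depend on the state in an essentially arbitrary way. Consider a line of noiseless $K$-bit links in which the link from node $i$ to node $i+1$ works only in the state $T=\{0,i\}$, for $i\in[0:N]$. All other outputs are constant. Independent uniform inputs give $\mathsf{C}'=K/(N+1)$. This rate is achieved by forwarding and is within $N$ bits of the cut-set bound, so the hypotheses of~\cite{CTK} hold. Yet any schedule that omits one of these $N+1$ states has rate zero. Thus~\eqref{eq:gate} cannot simply be dropped from Theorem~\ref{thm:main}.

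\paragraph*{Example 3 (the logarithms)}
For each ordered pair of distinct relays $(i,j)$, consider the Gaussian network whose only links are $0\to i\to j\to N+1$. The uniform schedule has a positive rate in all these $M=N(N-1)$ networks. If a schedule has fewer than $\log N$ active states, then two relays $i$ and $j$ have the same mode in every active state, and the rate in network $(i,j)$ is zero. Hence, for fixed $\epsilon$ and this value of $M$, the bound~\eqref{eq:count} is optimal up to the exponent of $\log N$.

\section{Conclusions}
\label{sec:concl}
For Gaussian, linear deterministic and other additive networks with $N$ half-duplex relays, we reduced the number of active states from $N+1$ to a polynomial in $\log N$ and $1/\epsilon$, at the cost of a fraction $\epsilon$ of the approximate capacity. Some fractional loss is necessary for any sublinear bound, as is a polynomial dependence on $1/\epsilon$. We do not claim that our exponents are optimal. In particular, it remains open whether, for a single network, the number of states can be bounded in terms of $\epsilon$ alone.

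\end{document}
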